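# Differential independence of the zeros of the Bessel and Hahn-Exton $q$-Bessel functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The mass points of the Lommel polynomials and of their $q$-analogues are reciprocals of zeros of Bessel and $q$-Bessel functions. The zeros of the Bessel function and of the Hahn-Exton $q$-Bessel function are shown to satisfy no algebraic differential or difference equation in the order, separately or jointly, even if arbitrary meromorphic coefficients are allowed. In the $q$-case derivatives with respect to $q$ may be included. The proof combines the monodromy of the zeros with the asymptotic behaviour of the large zeros. It is also shown that for no value of $0<q<1$ and $\nu>-1$ do the zeros of the Hahn-Exton $q$-Bessel function satisfy an algebraic recurrence relation.

*Key words and phrases.* Lommel polynomials, $q$-Lommel polynomials, Bessel function, Hahn-Exton $q$-Bessel function, zeros, monodromy, differential transcendence.

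## 1. Introduction and motivation

For $\nu>0$ the Lommel polynomials, generated by
$$
h_{m+1,\nu}(x)=2x(m+\nu)h_{m,\nu}(x)-h_{m-1,\nu}(x),\qquad h_{-1,\nu}=0,\quad h_{0,\nu}=1,
$$
are orthogonal for a discrete measure with mass points $\pm1/j_k^{\nu-1}$. Here $j_1^\nu<j_2^\nu<\cdots$ are the positive zeros of the Bessel function $J_\nu(x)$, cf. Watson [18, Ch. 15].

Koelink and Van Assche [10] found two $q$-analogues of this measure inside the strong moment functional of the Laurent $q$-Lommel polynomials. Their non-zero mass points are the reciprocals of the zeros of the Hahn-Exton $q$-Bessel function and of a companion function,
$$
J_\nu(x;q)=\frac{x^\nu F(q^{\nu+1},qx^2)}{(q;q)_\infty},\qquad j_\nu(x;q)=x^\nu F(q^{\nu+1}x^2,qx^2),
\tag{1.1}
$$
where $0<q<1$ and
$$
F(b,z)=\sum_{n=0}^\infty\frac{(-1)^nq^{n(n-1)/2}(bq^n;q)_\infty}{(q;q)_n}\,z^n=F(z,b).
\tag{1.2}
$$
The symmetry is [12, prop. 2.1]. For $\nu>-1$ the function $x^{-\nu}J_\nu(x;q)$ has infinitely many zeros, all real and simple [9, §3]. The same is true of $x^{-\nu}j_\nu(x;q)$ for every real $\nu$ [10, thm. 5.3(ii)]. We write $j_k^\nu(q)$ for the $k$th positive zero of $J_\nu(x;q)$, and we put $j_k^\nu(1)=j_k^\nu$.

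The opening paragraph of [10] attributes the absence of the Lommel polynomials from Askey's scheme to the lack of an explicit formula for the zeros. Indeed, the mass points of the discrete families in that scheme are elementary functions of the parameters, and consecutive mass points satisfy an algebraic recurrence relation. Our goal is to prove that no description of this kind is possible here. The model is Hölder's theorem [8] that the gamma function satisfies no algebraic differential equation.

The main result, theorem 5.1, implies that for each $0<q\le1$ all the functions
$$
\nu\longmapsto\partial_\nu^{\,a}\partial_q^{\,c}\,j_k^{\nu+s}(q),\qquad k\ge1,\quad a,c\in\mathbb Z_+,\quad s\in[0,\infty),
$$
with $c=0$ if $q=1$, are algebraically independent over the field of all meromorphic functions on $\mathbb C$. This field contains the gamma function, the zeta function and all elliptic functions. Theorem 6.2 states that for every $0<q<1$ and $\nu>-1$ a non-trivial polynomial equation in $k,q^k,j_k^\nu(q),\dots,j_{k+m}^\nu(q)$ holds for only finitely many $k$.

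Earlier transcendence results for the zeros concern a fixed order. Siegel [15] proved that $j_k^\nu$ is transcendental for rational $\nu$. Binyamini, Kiro, Kozma and Pila [3] proved that for fixed $\nu\ge0$, $\nu\neq\frac12$, the non-degenerate solutions of an algebraic equation in zeros of $J_\nu$ are sparse. The Bessel functions themselves are differentially transcendental in the order, see Hardouin, Minchenko and Ovchinnikov [6, §4], but this does not by itself restrict their zeros. We have not found in the literature even the statement that $j_1^\nu$ is differentially transcendental over $\mathbb C(\nu)$.

In §2 we show that analytic continuation in $\nu$ produces every finite permutation of the zeros. This is in the spirit of the irreducibility theorem of Eremenko and Gabrielov [4] for the quartic oscillator, though the proof is different. In the $q$-case it rests on the reality of the zeros of $j_\nu(x;q)$. A relation between given zeros can therefore be transported to arbitrarily large zeros, and these are studied in §3 and §4. The two parts are combined in §5. Recurrence relations in $k$ are treated in §6.

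Our notation is that of Gasper and Rahman [5], so $(a;q)_n=\prod_{0\le i<n}(1-aq^i)$ for $n\in\mathbb Z_+\cup\{\infty\}$. The symbol $\sim$ denotes a complete asymptotic expansion. A subset of $\mathbb C^N$ is Zariski dense if no non-zero polynomial vanishes on it.

## 2. Monodromy of the zeros

In this section $0<q\le1$ is fixed, and we follow the zeros as the order moves in the complex plane. Define the entire function
$$
f(\nu,z)=F(q^{\nu+1},z)\quad(q<1),\qquad f(\nu,z)=\sum_{n=0}^\infty\frac{(-z)^n}{n!\,\Gamma(\nu+n+1)}\quad(q=1),
$$
and let $Z\subset\mathbb C^2$ be its zero set. For $\nu>-1$ the zeros of $f(\nu,\cdot)$ are simple and positive. They are $z_k(\nu)=q\,j_k^\nu(q)^2$ if $q<1$, and $z_k(\nu)=(j_k^\nu)^2/4$ if $q=1$. A shift of the summation index gives
$$
f(-n,z)=(-z)^nq^{n(n-1)/2}f(n,q^nz),\qquad n\ge1.
\tag{2.1}
$$
Since $f(\nu,0)$ has a simple zero at $\nu=-n$, the set $Z$ near $(-n,0)$ is a smooth graph
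$$
\nu+n=\gamma_nz^n\bigl(1+O(z)\bigr),\qquad\gamma_n\neq0.
\tag{2.2}
$$

Put $R_k(\nu)=q^{1/2-k}$ if $q<1$, and $R_k(\nu)=\frac{\pi^2}4\bigl(k+\frac12\operatorname{Re}\nu+\frac14\bigr)^2$ if $q=1$.

**Lemma 2.1.** *Let $\Delta\subset\mathbb C$ be a bounded disc. For all sufficiently large $k$ and all $\nu\in\Delta$, the function $f(\nu,\cdot)$ has no zeros on $|z|=R_k(\nu)$ and exactly $k$ zeros inside this circle, counted with multiplicity.*

*Proof.* For $q<1$ the symmetry in (1.2) gives
$$
F(b,z)=(z;q)_\infty\sum_{n=0}^\infty\frac{(-1)^nq^{n(n-1)/2}b^n}{(q;q)_n(z;q)_n}.
$$
On the circle every factor $1-zq^l$ has modulus at least $1-q^{1/2}$, and $|1-z|\to\infty$ as $k\to\infty$. So the sum tends to $1$ uniformly for bounded $b$, and Rouché's theorem applies.

For $q=1$ put $z=x^2/4$ with $\operatorname{Re}x\ge0$, and $\omega=x-\frac12\pi\nu-\frac14\pi$. Uniformly for $\nu\in\Delta$ we have, cf. [18, §7.21],
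$$
(\pi x/2)^{1/2}J_\nu(x)=\cos\omega+O\bigl(e^{|\operatorname{Im}x|}/|x|\bigr).
$$
For large $k$ and $z$ on the circle, $\omega$ has distance at least $1$ from the zeros of the cosine, so the first term dominates. The number of zeros inside is therefore independent of $\nu\in\Delta$. We may assume $\frac12\in\Delta$, and for $\nu=\frac12$ this number is $k$. ∎

Take $0\in\Delta$ and $K$ large. The zeros inside $|z|=R_K(\nu)$ are the roots of a monic polynomial whose coefficients are holomorphic on $\Delta$ and whose discriminant is non-zero at $\nu=0$. The remaining zeros are separated by the circles, so they are simple and holomorphic on $\Delta$. Hence the set $\Sigma$ of orders for which there is a multiple zero is closed and discrete, and $Z$ is a covering space over $\mathbb C\setminus\Sigma$.

We label the sheets by the functions $z_k$ on $(-1,\infty)$. The monodromy group $G$ is then contained in the group $\mathfrak S$ of permutations of $\{1,2,\dots\}$ that move only finitely many points. By (2.1) and (2.2), a small loop around $-n$ gives an $n$-cycle.

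**Lemma 2.2.** *Let $n\ge1$. There are pairwise disjoint arcs in $Z\cap\bigl([-n,0]\times(0,\infty)\bigr)$, one for each $k>n$, joining $(0,z_k(0))$ to the line $\nu=-n$. The gradient of $f$ does not vanish on them.*

*Proof.* Let $q=1$. Non-zero zeros are simple by Bessel's differential equation. Suppose inductively that $z_n<z_{n+1}<\cdots$ continue as positive zeros to $[1-n,0]$. They continue in this way to $(-n,0]$, since they remain bounded by lemma 2.1 and $f(\nu,0)\ne0$ for $-n<\nu<1-n$. By (2.2) at most one positive zero tends to $0$ as $\nu\downarrow-n$. So the $z_k$ with $k>n$ have distinct positive limits, and their graphs are the required arcs.

Let $q<1$. For $\lambda>0$ the function $F(\lambda z,z)$ has infinitely many zeros, all positive and simple, by (1.1) and [10, thm. 5.3(ii)]. This is also true for $\lambda=0$, where the function is $(z;q)_\infty$. By Hurwitz's theorem the $k$th zero $\zeta_k(\lambda)$ is continuous on $[0,\infty)$. The curves
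$$
\Gamma_k=\{(b,z)=(\lambda\zeta_k(\lambda),\zeta_k(\lambda)):\lambda\ge0\}
$$
are pairwise disjoint, and the gradient of $F$ does not vanish on them.

The curve $\Gamma_k$ starts at $(0,q^{1-k})$. Since the zeros of $F(b,\cdot)$ are positive and simple for $0\le b\le q$, it passes through $(q,z_k(0))$. By disjointness it meets the line $b=q$ nowhere else. By symmetry $\lambda\zeta_k(\lambda)=\zeta_k(1/\lambda)\to q^{1-k}$ as $\lambda\to\infty$. So for $k>n$ the curve reaches the line $b=q^{1-n}$. We take its part between $b=q$ and its first arrival at that line. ∎

**Theorem 2.3.** *The monodromy group $G$ equals $\mathfrak S$. In particular, all the $z_k(\nu)$ are branches of one analytic function.*

*Proof.* For an orbit $O$ of $G$ let $Z_O$ be the closure of the corresponding component of the covering. A smooth point of $Z$ belongs to exactly one $Z_O$, because its punctured neighbourhoods are connected.

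Fix $n$, and let $O$ be the orbit with $(-n,0)\in Z_O$. Take a disc $\Delta\supset[-n,0]$ and $K>n$ large. The number of points of $Z_O$ above $\nu$ with $|z|<R_K(\nu)$ is constant on $\Delta\setminus\Sigma$. The arcs of lemma 2.2 with $n<k\le K$ cannot cross the circles. Their end points and the $n$-fold zero at the origin thus account for all $K$ zeros inside the circle at $\nu=-n$. Comparing $\nu=0$ with $\nu$ close to $-n$ gives
$$
\#(O\cap[1,K])=n+\#(O\cap[n+1,K]).
$$
So $\{1,\dots,n\}\subset O$. As $n$ is arbitrary, $G$ is transitive.

Call $i$ and $l$ equivalent if $i=l$ or if the transposition $(i\ l)$ lies in $G$. This is a $G$-invariant equivalence relation. Its classes have a common size $s$, and $s\ge2$ because $G$ contains a $2$-cycle.

Suppose $s$ is finite, and take a $p$-cycle in $G$ with $p>s$ prime. Its support does not fit into one class, so it permutes $p$ classes cyclically. It then moves at least $ps>p$ points, which is absurd. So the classes are infinite, and each is preserved by $G\subset\mathfrak S$. By transitivity there is only one class, and $G$ contains all transpositions. ∎

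Next we move several orders at once. Let $\mathfrak A\subset\mathfrak S$ be the alternating group. It is simple and non-abelian, and it is contained in every non-trivial normal subgroup of $\mathfrak S$.

**Proposition 2.4.** *Let $\nu_1(t),\dots,\nu_m(t)$ be distinct non-constant real affine functions that exceed $-1$ on an open interval $I$. The group of permutations of the zeros $z_k(\nu_i(t))$ obtained by analytic continuation in $t$ contains $\mathfrak A^m$.*

*Proof.* Let $\Pi$ be the fundamental group of $\mathbb C\setminus\bigcup_i\nu_i^{-1}(\Sigma)$, with base point in $I$. By theorem 2.3 each monodromy representation $\rho_i\colon\Pi\to\mathfrak S$ is onto. We claim that $\rho_i(\ker\rho_l)\supset\mathfrak A$ for $l\neq i$.

If not, this normal subgroup is trivial. Then $\rho_i$ is $\rho_l$ followed by a surjective endomorphism of $\mathfrak S$. The kernel of this endomorphism cannot contain $\mathfrak A$, so $\ker\rho_i=\ker\rho_l$. Hence $\nu_l\circ\nu_i^{-1}$ maps the set of real orders with non-trivial local monodromy onto itself. That set is closed, discrete and bounded above, and it contains $-2,-3,\dots$. So the affine map is increasing and fixes the two largest elements. This gives $\nu_l=\nu_i$, a contradiction.

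Taking commutators and using $[\mathfrak A,\mathfrak A]=\mathfrak A$, we obtain $\rho_i\bigl(\bigcap_{l\ne i}\ker\rho_l\bigr)\supset\mathfrak A$ for every $i$. ∎

## 3. The large zeros of the Bessel function

In this section $q=1$. We prove that for a fixed order the derivatives of the zeros satisfy no common algebraic relation.

We normalise the Hankel functions as
$$
y_\pm=(\pi/2)^{1/2}e^{\pm i\pi/4}H_\nu^{(1),(2)}(x)=x^{-1/2}e^{\pm i(x-\pi\nu/2)}g_\pm(\nu,x).
$$
For $|\arg x|\le\pi/4$ the functions $g_\pm$ have asymptotic expansions in powers of $1/x$ with constant term $1$, locally uniformly in $\nu\in\mathbb C$, cf. [18, §7.2]. By Cauchy's formula these expansions may be differentiated in both variables. Put
$$
\theta=x-\frac{\pi\nu}2+\frac1{2i}\log\frac{g_+}{g_-}.
$$
This definition and the Wronskian of $y_\pm$ give
$$
y_+/y_-=e^{2i\theta},\qquad x\,\theta_x\,y_+y_-=1.
\tag{3.1}
$$

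Fix $\nu$. Let $K_r$ be the field generated over $\mathbb C(x)$ by the formal expansions of $\partial_\nu^sy_\pm$ and $\partial_x\partial_\nu^sy_\pm$ for $0\le s\le r$. It is a differential subfield of $\mathbb C((x^{-1/2}))(e^{ix})$, so its field of constants is $\mathbb C$. The next lemma is a version for fixed order of [6, lemma 4.10].

**Lemma 3.1.** *If $2\nu\notin\mathbb Z$, then $K_r$ has transcendence degree $3(r+1)$ over $\mathbb C(x)$.*

*Proof.* Put $A=\mathbb C[\varepsilon]/(\varepsilon^{r+1})$. Then $K_r$ is a Picard-Vessiot field for
$$
x\frac{dY}{dx}=\begin{pmatrix}0&1\\(\nu+\varepsilon)^2-x^2&0\end{pmatrix}Y,
$$
regarded as a system of rank $2(r+1)$. Its transcendence degree is the dimension of the Galois group, which can be computed in any Picard-Vessiot field, cf. [17, Ch. 1].

We use the fundamental matrix formed from $J_{\pm(\nu+\varepsilon)}$. Its determinant is a constant unit of $A$, so the group lies in $SL_2(A)$. Modulo $\varepsilon$ it maps onto the Galois group of Bessel's equation, which is $SL_2(\mathbb C)$ for $\nu\notin\frac12+\mathbb Z$ by Kolchin [11]. It contains the monodromy matrix $\exp(2\pi i(\nu+\varepsilon)h)$, where $h=\operatorname{diag}(1,-1)$, and hence also its unipotent part $\exp(2\pi i\varepsilon h)$. So the Lie algebra $\mathfrak g$ contains $\varepsilon h$.

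Let $\mathfrak g_s\subset\mathfrak{sl}_2(\mathbb C)$ consist of the coefficients of $\varepsilon^s$ in the elements of $\mathfrak g\cap\varepsilon^s\mathfrak{sl}_2(A)$. Then $[\mathfrak g_s,\mathfrak g_l]\subset\mathfrak g_{s+l}$ for $s+l\le r$, and $\mathfrak g_0=\mathfrak{sl}_2(\mathbb C)$. If $r\ge1$, then $\mathfrak g_1$ is a non-zero ideal, so it equals $\mathfrak{sl}_2(\mathbb C)$. Taking brackets gives the same for every $\mathfrak g_s$. ∎

**Proposition 3.2.** *Let $\nu>-1$, $2\nu\notin\mathbb Z$ and $r\ge0$. The points $\bigl(\partial_\nu^az_k(\nu)\bigr)_{0\le a\le r}$, $k\ge1$, are Zariski dense in $\mathbb C^{r+1}$.*

*Proof.* It suffices to prove this with $j_k^\nu$ in place of $z_k(\nu)$. At a zero of $J_\nu$ we have $y_+/y_-=-i$, so for large $k$ the value $\theta(\nu,j_k^\nu)$ is locally constant in $\nu$. Hence $\partial_\nu^aj_k^\nu=W_a(\nu,j_k^\nu)$, where
$$
W_0=x,\qquad W_{a+1}=\Bigl(\partial_\nu-\frac{\theta_\nu}{\theta_x}\partial_x\Bigr)W_a.
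$$
Since $\theta_x\to1$, each $W_a$ has an expansion in $\mathbb C((1/x))$. A polynomial in $W_0,\dots,W_r$ that vanishes along the sequence $j_k^\nu\to\infty$ has expansion zero. So we must show that the formal series $W_1,W_2,\dots$ are algebraically independent over $\mathbb C(x)$.

By induction, for $a\ge1$ the sum $W_a+\partial_\nu^a\theta/\theta_x$ is a rational function of the derivatives $\partial_\nu^s\partial_x^l\theta$ with $s<a$ and $s+l\ge1$. By (3.1) these lie in $K_{a-1}$. Logarithmic differentiation of (3.1) also shows that
$$
K_a=K_{a-1}\bigl(\partial_\nu^a\theta,\ \partial_\nu^a\theta_x,\ \partial_\nu^a\theta_{xx}\bigr).
$$
By lemma 3.1 the three generators are algebraically independent over $K_{a-1}$. So $W_a$ is transcendental over $K_{a-1}$, and this field contains $W_0,\dots,W_{a-1}$. ∎

## 4. The large zeros of the Hahn-Exton $q$-Bessel function

In this section $0<q<1$, and we prove the analogue of proposition 3.2. The zero $z_{k+1}$ is known to be extremely close to $q^{-k}$, cf. [1], [16]. All the information lies in the difference, for which we need a complete expansion.

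We regard $b=q^{\nu+1}$ and $q$ as independent variables. Put $Q=q^k$, $E_k=b^{k+1}q^{k(k+1)}$ and
$$
y(x)=F(q^2x,qbx),\qquad N_k(w)=(-b/w)^kq^{k(k+1)/2}\,y(Q/w).
$$
By (1.2) and (2.1) we have $F(b,q^{-k})=-bN_k(1)$. So the equation
$$
F(b,q^{-k}w)+bN_k(w)=(-w)^kq^{-k(k+1)/2}(w;q)_\infty(q/w;q)_\infty\,s_k(w)
\tag{4.1}
$$
defines a function $s_k$ that is holomorphic for $|q|<|w|<1/|q|$. With $w=e^u$, the equation $F(b,q^{-k}w)=0$ becomes
$$
u=-E_ke^{-2ku}\psi_k(u),\qquad
\psi_k(u)=\frac{u}{e^u-1}\,\frac{y(Qe^{-u})}{(qe^u;q)_\infty(qe^{-u};q)_\infty\,s_k(e^u)}.
\tag{4.2}
$$
We also need the formal power series
$$
S(x)=\sum_{n=0}^\infty\frac{(bx)^n}{(q;q)_n(q^{1-n}x;q)_\infty}.
\tag{4.3}
$$

**Lemma 4.1.** *The following statements hold as $k\to\infty$, uniformly for $(b,q)$ in a small complex neighbourhood of a given point of $(0,1)^2$.*

(i) *$s_k(w)\sim S(Q/w)$, uniformly in a small disc $|w-1|\le\eta$.*

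(ii) *Equation (4.2) has exactly one root in $|u|<1/k$, namely*
$$
u_k=\sum_{n=1}^\infty\frac{(-E_k)^n}{n!}\,\frac{d^{n-1}}{du^{n-1}}\Bigl(e^{-2nku}\psi_k(u)^n\Bigr)\Big|_{u=0}.
\tag{4.4}
$$
*The $n$th term has modulus at most $(Ck|E_k|)^n$ for a constant $C$. For real parameters $z_{k+1}=q^{-k}e^{u_k}$.*

*Proof.* Expand $F(b,q^{-k}w)$ in powers of $b$ by (1.2). For $n\le k$ we use
$$
(wq^{n-k};q)_\infty=(-w)^{k-n}q^{-(k-n)(k-n+1)/2}\,\frac{(w;q)_\infty(q/w;q)_\infty}{(q^{1-n}Q/w;q)_\infty}.
$$
The sum of the terms with $n>k$ is $O(C^k|q|^{k^2/2})$, and so is $bN_k(w)$. Hence
$$
s_k(w)=\sum_{n=0}^k\frac{(bQ/w)^n}{(q;q)_n(q^{1-n}Q/w;q)_\infty}+O\bigl(C^k|q|^{k^2}\bigr)
$$
on $|w-1|=\eta$, and by the maximum principle also inside this circle. The denominators are bounded away from zero, so the terms with $n\ge N$ contribute $O(Q^N)$. Each of the first $N$ terms is a function of $Q/w$ that is holomorphic at $0$. This proves (i).

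In particular, for large $k$ the $\psi_k$ are holomorphic and uniformly bounded on a fixed disc. Lagrange's theorem and Cauchy's estimate on $|u|=1/k$ give (4.4) and the bound. Lemma 2.1 identifies the index of the zero. ∎

The $q$-shifted factorial $(bq^k;q)_\infty$ will appear in the expansion of $u_k$, and we need a Hölder type result for it. Let $\beta$ and $k$ be indeterminates. For $\alpha=(a,c)\in\mathbb Z_+^2$ with $|\alpha|=a+c\ge1$ put
$$
Y_\alpha=\sum_{n=0}^\infty(k+n)^c\,\varphi_{|\alpha|}(\beta q^n),\qquad\varphi_l(x)=\Bigl(x\frac d{dx}\Bigr)^l\log(1-x).
$$
Here $\varphi_l$ is rational, vanishes at $0$, and has its only pole at $1$, of order exactly $l$. The next proof follows the usual Ostrowski argument, cf. Hardouin and Singer [7, §3].

**Lemma 4.2.** *The $Y_\alpha$ are algebraically independent over $\mathbb C(k,\beta)$.*

*Proof.* Let $\sigma$ be the automorphism $k\mapsto k+1$, $\beta\mapsto q\beta$ of $\mathbb C(k)((\beta))$. Its fixed field is $\mathbb C$, because $q^ng(k+1)=g(k)$ for a non-zero rational $g$ forces $n=0$ and $g$ constant. We have $\sigma Y_\alpha=Y_\alpha-k^c\varphi_{|\alpha|}(\beta)$. Let $\sigma$ act on indeterminates $X_\alpha$ by the same rule.

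Suppose there is a relation $P(Y)=0$. Choose $P$ monic, with least leading monomial for a graded monomial order. Then $\sigma P$ is a relation with the same leading term, so $\sigma P=P$. A suitable partial derivative of $P$ is a $\sigma$-invariant polynomial $\sum c_\alpha X_\alpha+g$ of degree exactly one. The $c_\alpha$ and $\sum c_\alpha Y_\alpha+g$ are then constants. So a non-trivial $\mathbb C$-linear combination $\sum c_\alpha Y_\alpha$ is rational.

Let $l$ be the largest $|\alpha|$ that occurs. The coefficient of the pole of order $l$ at $\beta=q^{-n}$ is a non-zero multiple of $\sum_{|\alpha|=l}c_\alpha(k+n)^c$. For fixed $k$ this is non-zero for all large $n$, which contradicts rationality. ∎

**Proposition 4.3.** *Fix $0<q<1$ and $r\ge1$. For all but countably many $\nu>-1$ the points $\bigl(\partial_\nu^a\partial_q^cz_k\bigr)_{a+c\le r}$, $k\ge1$, are Zariski dense in $\mathbb C^{(r+1)(r+2)/2}$.*

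*Proof.* Write $\delta^\alpha=(b\partial_b)^a(q\partial_q)^c$, in the variables $(b,q)$. Put $\beta=bQ$. By lemma 4.1,
$$
-\frac{u_k}{E_k}\sim\rho(\beta,Q)=\frac{F(q^2Q,q\beta)}{(q;q)_\infty^2}\Biggl(\sum_{n=0}^\infty\frac{\beta^n}{(q;q)_n(q^{1-n}Q;q)_\infty}\Biggr)^{-1},
$$
where $\rho$ is a formal power series in $\beta$ and $Q$. Euler's two summation formulas give
$$
\rho(\beta,0)=\frac{(\beta;q)_\infty^2}{(1-\beta)(q;q)_\infty^2}.
\tag{4.5}
$$
The expansion is uniform in a complex neighbourhood, so it may be differentiated. Thus $\delta^\alpha\log(-u_k)$ has an expansion $\Lambda_\alpha\in\mathbb C[k][[\beta,Q]]$ for $|\alpha|\ge1$.

We first show that the $\Lambda_\alpha$ are independent. On formal series $b\partial_b$ acts as $\beta\partial_\beta$, and $q\partial_q$ acts as $q\partial_q+k(\beta\partial_\beta+Q\partial_Q)$. Both commute with putting $Q=0$. So by (4.5),
$$
\Lambda_\alpha\big|_{Q=0}-2Y_\alpha\in\mathbb C(k,\beta).
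$$
Given a relation between the $\Lambda_\alpha$ over $\mathbb C[k,\beta,Q]$, we divide by the highest possible power of $Q$ and put $Q=0$. The result contradicts lemma 4.2.

Now substitute $\beta=bQ$ with $b$ an indeterminate. This substitution is injective, so the $\Lambda_\alpha\in\mathbb C[k,b][[Q]]$ are algebraically independent over $\mathbb C(k,b,Q)$. Any finite set of monomials in $k,Q,\Lambda_\alpha$ is therefore linearly independent over $\mathbb C(b)$. Some maximal minor of the matrix of their coefficients with respect to the $k^iQ^l$ is then a non-zero polynomial in $b$. We exclude the countably many roots of these minors and fix any other $b\in(0,1)$. For this $b$ the $\Lambda_\alpha$ are algebraically independent over $\mathbb C(k,Q)$.

The same holds for the expansions $V_\alpha$ of $\delta^\alpha u_k/u_k$, because $V_\alpha-\Lambda_\alpha$ is a polynomial in the $\Lambda_\gamma$ with $|\gamma|<|\alpha|$.

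Suppose the points of the proposition lie on a hypersurface. Their coordinates are obtained from $z_k$ and the $\delta^\alpha\log z_k$, $1\le|\alpha|\le r$, by a birational polynomial map that does not depend on $k$. Since $\log z_{k+1}=-k\log q+u_k$, there is a non-zero polynomial $P$ with
$$
P\bigl(Q^{-1}e^{u_k},\ -k+\delta^{(0,1)}u_k,\ (\delta^\alpha u_k)_{\alpha\ne(0,1)}\bigr)=0
$$
for all large $k$. Let $P_d$ be the non-zero homogeneous part of $P$ of lowest degree $d$ in the last group of variables, and divide the equation by $u_k^d$. The quotients $\delta^\alpha u_k/u_k$ grow at most polynomially in $k$, whereas $u_k$ is smaller than every power of $Q$. Hence
$$
P_d\bigl(Q^{-1},-k,(V_\alpha)_{\alpha\neq(0,1)}\bigr)=0\qquad\text{in }\mathbb C[k]((Q)).
$$
This contradicts the independence of the $V_\alpha$. ∎

## 5. Differential independence of the zeros

We can now combine the monodromy with the information on the large zeros.

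**Theorem 5.1.** *Let $0<q\le1$. Let $\nu_1(t),\dots,\nu_m(t)$ be distinct non-constant real affine functions that exceed $-1$ on an open interval $I$. Then the functions*
$$
t\longmapsto\partial_\nu^a\partial_q^c\,j_k^\nu(q)\Big|_{\nu=\nu_i(t)},\qquad1\le i\le m,\quad k\ge1,\quad a,c\ge0,
\tag{5.1}
$$
*with $c=0$ if $q=1$, are algebraically independent on $I$ over the field of meromorphic functions on $\mathbb C$.*

*Proof.* Fix $r,K\ge1$, and let $\Phi_k(\nu)$ be the vector of derivatives of $z_k$ of order at most $r$, as in proposition 3.2 or 4.3. Its entries are polynomials in the equally many derivatives of $j_k^\nu(q)$. So it suffices to prove that the entries of $\Phi_k(\nu_i(t))$, $i\le m$, $k\le K$, are independent. Suppose that
$$
P\bigl(t;\ \Phi_k(\nu_i(t)),\ i\le m,\ k\le K\bigr)=0,\qquad t\in I,
$$
where, after clearing denominators, the coefficients of $P$ are entire in $t$.

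Implicit differentiation of $f=0$ shows that $\Phi_k(\nu)=\Phi(\nu,z_k(\nu))$ for a single map $\Phi$, holomorphic where $\partial_zf\ne0$. So the relation can be continued along the loops of proposition 2.4, and its coefficients return unchanged. The group $\mathfrak A$ is $K$-fold transitive. We conclude that
$$
P\bigl(t;\ \Phi_{l(i,k)}(\nu_i(t)),\ i\le m,\ k\le K\bigr)=0
$$
whenever $l(i,1),\dots,l(i,K)$ are distinct for each $i$.

Fix $t\in I$ such that proposition 3.2 or 4.3 applies to every $\nu_i(t)$. This excludes only countably many $t$. If all indices but one are fixed, the remaining index can take all but finitely many values. A Zariski dense set remains dense when finitely many points are removed, so the polynomial vanishes identically in the corresponding block of variables. We repeat this for its coefficients, one block at a time, and find $P(t;\cdot)=0$. So the coefficients of $P$ have uncountably many zeros, and $P=0$. ∎

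Taking $\nu_i(t)=t+s_i$ gives the statement of the introduction. Over a countable field there are only countably many polynomials in the functions (5.1), and each non-zero one has isolated zeros in $I$. This gives a result on numbers.

**Corollary 5.2.** *For all but countably many $t\in I$ the values of the functions (5.1) are algebraically independent over $\mathbb Q(t,q)$.*

The Dirichlet eigenvalues of a circular sector of radius $1$ and angle $\pi/t$, $t>\frac12$, are $(j_k^{nt})^2$ with $n,k\ge1$. We take $\nu_n(t)=nt$ to obtain the following.

**Corollary 5.3.** *The Dirichlet eigenvalues $(j_k^{nt})^2$ of the sector and all their derivatives in $t$ are algebraically independent over the meromorphic functions of $t$. For all but countably many angles the eigenvalues are algebraically independent numbers.*

The curve $Z$ carries two further families of mass points. These are the zeros of $j_\nu(x;q)$, cf. [10, thm. 5.5], and the zeros of $J_\nu(x)$ as a function of the order, cf. Maki [13].

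**Corollary 5.4.** *No positive zero of $j_\mu(x;q)$, as a function of $\mu$, satisfies a non-trivial algebraic differential equation with rational coefficients. The same holds for every analytic function $\nu(x)$ on an interval in $(0,\infty)$ with $J_{\nu(x)}(x)=0$, or with $J_{\nu(x)}(x;q)=0$.*

*Proof.* Otherwise there is a non-constant analytic arc $(\nu(s),z(s))$ in $Z$ whose two coordinates are differentially algebraic. In the first case we take $z=qx^2$ and $\nu=\mu+2\log x/\log q$, cf. (1.1).

The function $\nu(s)$ is not constant, since $f(\nu,\cdot)$ has isolated zeros. The differential field generated by the coordinates has finite transcendence degree over $\mathbb C$ and contains all $d^az/d\nu^a$. So some local branch $z(\nu)$ satisfies an algebraic differential equation with constant coefficients. By theorem 2.3 so does $z_1(\nu)$, contrary to theorem 5.1. ∎

*Remark.* (i) Relations involving infinitely many zeros do exist, for instance Rayleigh's sum $\sum_k(j_k^\nu)^{-2}=1/(4\nu+4)$.

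(ii) Exceptional values occur in corollary 5.2, as $j_k^{1/2}=k\pi$ shows. The proof does not locate them. In particular, it does not decide whether a specified number such as $j_1^0(\frac12)$ is transcendental.

## 6. Recurrence relations for the zeros

In this section $0<q<1$ and $\nu>-1$ are fixed, and no value is excluded. We show that the mass points of the $q$-Lommel polynomials of [10, §4] satisfy no algebraic recurrence relation. Only the first term of (4.4) was used in §4, but now all the terms are needed.

Let $\mathcal R$ be the ring of germs at $k=\infty$ generated by the sequences $g(q^k)$, with $g$ meromorphic at $0$, and the sequences $\partial_u^is_k(e^u)|_{u=0}$, $i\ge0$.

**Lemma 6.1.** (i) *Every non-zero polynomial in $k$ with coefficients in $\mathcal R$ equals $ck^iQ^l(1+o(1))$ for some $c\ne0$ and integers $i,l$. In particular, $\mathcal R$ has a field of fractions $\mathcal K$, and $k$ is transcendental over $\mathcal K$.*

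(ii) *For each $l\ge0$ the Taylor coefficients of $\psi_{k+l}(u)$ at $u=0$ belong to $\mathcal K$.*

*Proof.* We use Maillet's theorem, in the form proved by Malgrange [14]. If a formal power series satisfies a non-trivial polynomial differential equation with convergent coefficients, then its $n$th coefficient is $O(C^nn!^s)$ for some $C$ and $s$.

All terms of (4.3) have non-negative Taylor coefficients, and the $n$th term contributes at least $b^nq^{n(1-n)}$ to the coefficient of $x^{2n}$. So $S$ and its derivatives are algebraically independent over the germs meromorphic at $0$. By lemma 4.1(i),
$$
\partial_u^is_k(e^u)\big|_{u=0}\sim(-Q\,d/dQ)^iS(Q).
$$
Hence every non-zero element of $\mathcal R$ has a non-zero expansion in $\mathbb C((Q))$. This proves (i).

Comparing coefficients in (1.2) shows that $X_k=F(b,q^{-k}w)$ satisfies
$$
X_k-(1+b/q-q^{-k}w)X_{k-1}+(b/q)X_{k-2}=0.
\tag{6.1}
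$$
For $X_k=N_k(w)$ and $x=Q/w$, equation (6.1) reads
$$
bx^2y(x)+\bigl((1+b/q)x-1\bigr)y(x/q)+y(x/q^2)=0.
$$
This holds for $x=q^k$, $k\ge2$, since $-bN_k(1)=F(b,q^{-k})$. As $y$ is entire, it holds identically. By (4.1), $M_k=(-w)^kq^{-k(k+1)/2}s_k(w)$ is then a solution of (6.1) as well.

So $(q/b)^k(M_{k+1}N_k-M_kN_{k+1})$ does not depend on $k$. Evaluating it as $k\to\infty$ gives
$$
y(x)\,s_{k+1}(w)=1+bq^2x^2y(qx)\,s_k(w),\qquad x=Q/w.
$$
By iteration the Taylor coefficients of $s_{k+l}(e^u)$ lie in $\mathcal R$, and (ii) follows from (4.2). ∎

**Theorem 6.2.** *Let $0<q<1$, $\nu>-1$ and $m\ge0$, and let $P$ be a non-zero polynomial with complex coefficients. Then*
$$
P\bigl(k,\,q^k,\,j_k^\nu(q),\,j_{k+1}^\nu(q),\dots,j_{k+m}^\nu(q)\bigr)\neq0
$$
*for all sufficiently large $k$.*

*Proof.* We take the product over all sign changes of the last $m+1$ variables and shift $k$ by one. This reduces the claim to a non-zero polynomial in $k$, $Q$ and $z_{k+l+1}=q^{-l}Q^{-1}e^{u_{k+l}}$, $0\le l\le m$.

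Write $E=E_k$. By (4.2), $u_{k+l}$ solves
$$
u=Ee^{-2ku}\chi_l(u),\qquad\chi_l(u)=-b^lq^{l(l+1)}Q^{2l}e^{-2lu}\psi_{k+l}(u).
$$
The Taylor coefficients of $\chi_l$ lie in $\mathcal K$. The elements $c_l=\chi_l(0)$ are non-zero and distinct, since $c_l$ has exact order $Q^{2l}$.

Formula (4.4) represents $u_{k+l}$ by a series $U_l\in\mathcal K[k][[E]]$. The coefficient of $E^n$ has degree $n-1$ in $k$, with leading coefficient $(-2n)^{n-1}c_l^n/n!$. We treat $E$ as an indeterminate and put $X=kE$. Then $k(e^{U_l}-1)$ lies in $\mathcal K[1/k][[X]]$, and
$$
k(e^{U_l}-1)\big|_{1/k=0}=\tfrac12W(2c_lX),\qquad W(X)=\sum_{n=1}^\infty\frac{(-n)^{n-1}}{n!}X^n.
\tag{6.2}
$$
Here $W$ is Lambert's function, so that $We^W=X$.

By Vandermonde's determinant the series $w_l=W(2c_lX)$ are linearly independent over $\mathbb Q$. Ax's theorem [2] states that $m+1$ such series without constant term, together with their exponentials, generate a field of transcendence degree at least $m+2$ over the field of constants $\mathcal K$. Since $e^{w_l}=2c_lX/w_l$, that field is $\mathcal K(X,w_0,\dots,w_m)$. So the $w_l$ are algebraically independent over $\mathcal K$.

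A relation between the $k(e^{U_l}-1)$ over $\mathcal K(k)$ can be normalised to have coefficients in $\mathcal K[1/k]$ that do not all vanish at $1/k=0$. By (6.2) this is impossible. Hence the $e^{U_l}$ are algebraically independent over $\mathcal K(k)$.

Substitution in our polynomial therefore gives a non-zero series in $\mathcal K[k][[E]]$. Let $p_nE^n$ be its first non-zero term. By the bound in lemma 4.1(ii), the actual value of the polynomial is
$$
E_k^n\bigl(p_n+O(C^kE_k)\bigr)
$$
for some constant $C$. By lemma 6.1(i), $|p_n|\ge c^k$ for some $c>0$ and all large $k$. Since $E_k=b^{k+1}q^{k(k+1)}$ decreases faster than every exponential, the value is non-zero for large $k$. ∎

*Remark.* For $q=1$ the corresponding statement fails at $\nu=\pm\frac12$, where the zeros form an arithmetic progression. Theorem 6.2 shows that these two explicit cases of the Lommel measure have no counterpart for the Hahn-Exton $q$-Bessel function.
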